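\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{problem}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\providecommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title{Sharp bounds for the dimension of elliptic harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasiconformal maps, elliptic harmonic measure, snowsphere, entropy}

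\begin{abstract}
Meyer proved that the elliptic harmonic measure $\mu$ of a self similar
snowsphere $\SC$ has smaller dimension than $\SC$. We show that
$c/\log N\le\dim\mu\le\dim_H\SC-c/(N^2\log N)$, where $N$ is the scaling
factor, and that both bounds have the right order. For self similar
snowspheres in $\R^3$ the pairs $(\dim\mu,\dim_H\SC)$ are dense in
$\{0\le a\le b,\ 2\le b\le3\}$. This answers two questions of Meyer in the
negative. We find the exact set of pairs for general snowspheres, and for all
quasiconformal images of the sphere. In particular, a quasiconformal map of
$\R^3$ can send almost all of a plane to a set of arbitrarily small dimension.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quasisphere} is a metric space $\SC$ that admits a quasisymmetric
homeomorphism $f\colon S^2\to\SC$. Its \emph{elliptic harmonic measure} is
$\mu=f_*\lambda$, where $\lambda$ is normalized area. Two choices of $f$ differ
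by a quasiconformal map of $S^2$. Hence the null sets of $\mu$ depend only on
$\SC$, and so does
\[
 \dim\mu=\inf\{\dim_HE:\mu(E)=1\}.
\]

\emph{Snowspheres} arise from the surface of a cube by repeatedly replacing
each square with an \emph{$N$-generator}, a surface made of squares that are
$N$ times smaller. A snowsphere is \emph{self similar} if one non-flat
generator is used throughout. It is \emph{embedded} if the generators obey a
condition that keeps the surface from meeting itself in $\R^3$. Precise
definitions are in Section~\ref{sec:snow}.

The main theorem of Meyer's paper \cite{Me09} states that $\dim\mu<\dim_H\SC$
for every self similar snowsphere. It gives no estimate for the difference. Our
first result supplies one, for the same class of surfaces.

\begin{theorem}\label{thm:bounds}
There is an absolute constant $c>0$ such that every self similar snowsphere
built from an $N$-generator satisfies
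\[
 \frac{c}{\log N}\le\dim\mu\le\dim_H\SC-\frac{c}{N^2\log N}.
\]
If $\SC$ is embedded, then moreover $\dim\mu<\dim_H\SC\le3-\log2/\log N$.
\end{theorem}

Up to the constants, none of these bounds on $\dim\mu$ can be improved.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ with the following property. For each
sufficiently large even $N$, each of the inequalities
\[
 \dim\mu\le\frac{C}{\log N},\qquad
 \dim\mu\ge\dim_H\SC-\frac{C}{N^2\log N},\qquad
 \dim\mu\ge3-\frac{C}{\log N}
\]
holds for some embedded self similar snowsphere built from an $N$-generator.
\end{theorem}

Open Problem~1 of \cite{Me09} asks whether always $\dim\mu>2$; a positive
answer was expected. Open Problem~2 asks whether $\dim\mu\le3-\epsilon$ in
$\R^3$ with a universal $\epsilon>0$. Both answers are therefore negative. In
fact we can describe all the possibilities.

\begin{theorem}\label{thm:range}
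Consider the pair $(a,b)=(\dim\mu,\dim_H\SC)$.
\begin{enumerate}
\item The pairs of embedded self similar snowspheres form a dense subset of
\[
 \{0\le a\le b,\ 2\le b\le3\}.
\]
\item The pairs of embedded snowspheres, self similar or not, form the set
\[
 \{0<a<b,\ 2\le b<3\}\cup\{(2,2)\}.
\]
\item The pairs of the surfaces $\SC=F(S^2)$, with $F\colon\R^3\to\R^3$
quasiconformal, form the set
\[
 \{0<a\le b,\ 2\le b<3\}.
\]
\end{enumerate}
\end{theorem}

There are only countably many self similar snowspheres, so in (1) the region
cannot be filled.

\begin{corollary}\label{cor:plane}
For every $a\in(0,3)$ there are a quasiconformal map $F\colon\R^3\to\R^3$ and a
Borel set $A$ of full area in $\R^2\times\{0\}$ such that $\dim_HF(A')=a$ for
every Borel set $A'\subset A$ of positive area.
\end{corollary}

We compare this with earlier work. Romney \cite{Ro} constructed quasisymmetric
maps of $[0,1]^n$ onto \emph{abstract} metric spaces that send a set of full
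measure to a set of arbitrarily small dimension. Qiu and Wang \cite{QW}
recently extended this to general measures, again with abstract targets. In
$\R^3$, Ntalampekos and Romney \cite{NR} found a quasiconformal map that sends
almost all of a plane to a set of zero $2$-dimensional Hausdorff measure. They
left open whether the image can have dimension less than $1$.
Corollary~\ref{cor:plane} shows that it can. For a fixed dilatation there is a
positive lower bound, by H\"older continuity (see also \cite{HK}). Thus the
dilatation in our examples tends to infinity as $a\to0$.

In the other direction, snowspheres with $\dim_H\SC$ near $3$ go back to
\cite{Me02}, and surfaces with $\dim\mu=\dim_H\SC>2$ to David and Toro
\cite{DT}. Theorem~\ref{thm:sharp} contrasts with Bourgain's theorem \cite{Bo}
that ordinary harmonic measure in $\R^3$ has dimension at most $3-\epsilon$.

Several ideas are borrowed. Lemma~\ref{lem:koebe} is a uniform version of the
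Koebe argument of \cite{Me02,Me10}. The gap comes from comparing vertices of
different degrees, as does the strict inequality in \cite{Me09}; the latter
also follows from Zdunik's theorem \cite{Zd}. The idea of shrinking a central
region and paying for it in a thin, folded ring is due to \cite{Ro,NR}, where
\cite{Bi} is a precursor. We implement it with walls in the cubical grid, and
control the conformal structure by a single test function.

\smallskip
Sections~\ref{sec:snow} and~\ref{sec:entropy} express $\dim\mu$ through the
areas of conformal tiles. Theorem~\ref{thm:bounds} is proved in
Section~\ref{sec:gap}. Section~\ref{sec:test} introduces the test functions,
and Section~\ref{sec:examples} constructs three families of generators. The
remaining results are deduced in Section~\ref{sec:proofs}. We close with some
questions.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if
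$A\lesssim B\lesssim A$. These constants are \emph{absolute} unless we say
otherwise. Points of $\R^3$ are written $(x,y,t)$. We put $Q=[0,1]^2\subset\C$
and $K_N=[-N/2,N/2]^2\times\{0\}$. Area on $Q$ is also denoted by $\lambda$.
Conformal maps may reverse orientation.

\section{Snowspheres}\label{sec:snow}

We use the setting of \cite{Me09,Me10}, but magnify generators so that they
consist of unit squares.

\begin{definition}
Let $N\ge2$. An \emph{$N$-generator} is a closed topological disk
$G\subset\R^3$ with $\partial G=\partial K_N$ that is a union of unit squares
of the cubical grid through the corners of $K_N$. It must be invariant under
the eight symmetries of $K_N$, acting on $(x,y)$, and each corner of $K_N$ must
lie in just one square. The number of squares is $M=M(G)$. We call $G$
\emph{flat} if $G=K_N$, and \emph{confined} if
\[
 \abs t+\max(\abs x,\abs y)<N/2\quad\text{on }G\setminus\partial G.
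\]
\end{definition}

Let $G_1,G_2,\dots$ be a sequence from a finite set of generators, with
parameters $N_j,M_j$. Replace the faces of the unit cube by scaled copies of
$G_1$, the resulting squares by scaled copies of $G_2$, and so on. Copies are
placed on the outer side; this choice has no effect on dimensions. The squares
of step $j$ have side $\delta_j=e^{-L_j}$, where $L_j=\sum_{i\le j}\log N_i$.

If all $G_j$ are confined, the limit is an \emph{embedded snowsphere}
$\SC\subset\R^3$. When the sequence is not constant we also adopt the
convention of \cite{Me10} that one particular configuration of six squares at
a vertex does not occur. In our examples no vertex lies in six squares. For a
constant sequence $G$ need not be confined; then $\SC$ carries the abstract
metric of \cite[Section~2.1]{Me09}.

On a face of the cube, the squares of step $j$ correspond to words
$w=q_1\dots q_j$, where $q_i$ is a square of $G_i$. They form a surface
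$G^{(j)}$, which we again build from unit squares. The part of $\SC$ that
grows out of one of them is a \emph{$j$-cylinder}. If the $G_i$ are confined,
then $G^{(j)}$ is itself a confined generator \cite[Sections~2.2, 2.3]{Me10}.
So a periodic sequence of confined generators, not all flat, produces a self
similar snowsphere.

\subsection{Tiles}
The piecewise Euclidean metric gives a generator $G$ a conformal structure. By
symmetry, the quadrilateral $G$ has modulus $1$. Hence there is a conformal map
$\varphi_G\colon G\to Q$ that sends corners to the corresponding corners. It
commutes with the symmetries, by uniqueness. For a square $q$ of $G$, let
$g_q\colon Q\to Q$ be an isometry onto $q$ followed by $\varphi_G$. For a word
$w=q_1\dots q_j$ put
\[
 g_w=g_{q_1}\circ\dots\circ g_{q_j},\qquad Q_w=g_w(Q),\qquad
 p_w=\lambda(Q_w),\qquad \nu_w(A)=\lambda(g_wA)/p_w .
\]
The sets $Q_w$ are the \emph{$j$-tiles}. Each $\nu_w$ is a probability measure
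on $Q$, and $p_{wq}=p_w\,\nu_w(Q_q)$.

The map $\varphi_G$ parametrizes all four sides of $\partial G$ in the same
symmetric way. Therefore the maps $g_w$ fit together to a homeomorphism
$G^{(j)}\to Q$, which is conformal by Morera's theorem. We need the following
results of Meyer. In them, constants may depend on the generators.
\begin{enumerate}
\item[(S1)] The $j$-cylinders have diameter comparable to $\delta_j$, and
disjoint ones have distance at least a constant times $\delta_j$
\cite[Section~2.1]{Me09}, \cite[Lemma~2.4]{Me10}.
\item[(S2)] The map $f$ that sends the tiles in each face of the cube to the
corresponding cylinders is quasisymmetric \cite[Section~3.2]{Me09},
\cite[Theorem~1A and Section~3]{Me10}. So on each face we may take
$\mu=f_*\lambda$.
\item[(S3)] If the generators are confined and no vertex lies in six squares,
then $\SC=F(S^2)$ for a quasiconformal map $F\colon\R^3\to\R^3$
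\cite[Theorem~1]{Me10}.
\item[(S4)] If $\SC$ is self similar, there is a constant $\alpha>0$ such that
$\log\abs{f(z)-f(z')}/\log\abs{z-z'}\to\alpha$ as $z'\to z$, for almost every
$z$ \cite[Theorem~1]{Me09}.
\end{enumerate}

\section{Distortion and Entropy}\label{sec:entropy}

Glue copies of $G^{(j)}$ together like the squares in a tiling of the plane. By
reflection, the map $G^{(j)}\to Q$ extends to a conformal homeomorphism from
this \emph{periodic surface} onto $\C$. The \emph{degree} of a vertex is the
number of squares of the periodic surface that contain it.

The squares of a generator at an interior vertex form a simple cycle in the
graph of the octahedron, so there are $3$ to $6$ of them. At a boundary vertex
that is not a corner they form a simple path between antipodal points, so there
are $2$ to $5$. Later steps do not change the degree of a vertex. Thus all
degrees lie between $3$ and $10$. For a corner $v$ of $Q$, let $d(w,v)$ be the
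degree of the corresponding vertex of the square $w$.

\begin{lemma}\label{lem:koebe}
The following hold, with constants independent of the generators.
\begin{enumerate}
\item $\dfrac{d\nu_w}{d\lambda}(z)\asymp\prod_v\abs{z-v}^{8/d(w,v)-2}$, the
product being over the corners of $Q$.
\item The tile $Q_w$ and each of its sides have diameter $\asymp\sqrt{p_w}$.
\item If two $j$-tiles $Q_w,Q_{w'}$ meet, then $p_w\asymp p_{w'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the open $1/3$-neighborhood of the square $w$ in the periodic
surface. It is a disk that is determined by the four degrees, so there are
finitely many possibilities. For each fix a conformal map $\kappa$ of $U$ onto
the unit disk. A conformal coordinate at a vertex $v$ of degree $d$ is
$(z-v)^{4/d}$. Hence $\abs{\kappa'(z)}\asymp\prod_v\abs{z-v}^{4/d(w,v)-1}$ on
the square.

The map from $U$ to $\C$ is $\kappa$ followed by a univalent function. By
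Koebe's theorem this function is, up to scaling, uniformly bi-Lipschitz on the
image of the closed $1/4$-neighborhood of $w$. This gives (1) and (2). That
neighborhood contains a definite part of every square that meets $w$. Hence
$p_{w'}\gtrsim p_w$, and (3) follows by symmetry.
\end{proof}

Let $\NC$ be the set of all measures $\nu_w$, for all sequences of generators.
It contains $\lambda$, which belongs to the empty word. The exponents in (1)
are at least $-6/5$. Therefore
\begin{equation}\label{eq:abscont}
 \nu(A)\lesssim\lambda(A)^{2/5}
 \quad\text{and}\quad
 \int\log\frac{d\nu}{d\lambda}\,d\nu\lesssim1
 \qquad\text{for }\nu\in\NC .
\end{equation}
Every square of a generator has a neighbor, and generators are connected. So
(3) gives an absolute constant $\theta<1$ with
\begin{equation}\label{eq:theta}
 0<c(G)\le\nu(Q_q)\le\theta\qquad\text{for $\nu\in\NC$ and $q$ a square of }G.
\end{equation}
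In particular $p_w\le\theta^j$ and $\diam Q_w\lesssim\theta^{j/2}$ for all
$j$-tiles.

Define the entropy $H(\nu,G)=-\sum_q\nu(Q_q)\log\nu(Q_q)$. By Jensen's
inequality and \eqref{eq:abscont}, the sum $\sum_q\nu(Q_q)\log(\nu(Q_q)/p_q)$
lies between $0$ and an absolute constant. Thus
\begin{equation}\label{eq:compare}
 H(\nu,G)=\sum_q\nu(Q_q)\log(1/p_q)+O(1)\qquad\text{for }\nu\in\NC .
\end{equation}
The same holds for the partition into $k$-tiles, uniformly in $k$.

Almost every $z\in Q$ lies in a unique $j$-tile $Q_{w_j}$, where $w_j=w_j(z)$.
Put
\[
 X_j(z)=-\log p_{w_j}.
\]

\begin{lemma}\label{lem:dim}
For every snowsphere,
\[
 \dim_H\SC=\liminf_j\frac1{L_j}\sum_{i\le j}\log M_i,\qquad
 \dim\mu=\operatorname*{ess\,sup}_z\ \liminf_j\frac{X_j(z)}{L_j}.
\]
Almost everywhere,
\begin{equation}\label{eq:mart}
 X_j=\sum_{i\le j}H(\nu_{w_{i-1}},G_i)+o(j).
\end{equation}
If all $G_i$ equal $G$, then $X_j/j$ converges boundedly and almost everywhere
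to a constant $h(G)$, and $\dim\mu=h(G)/\log N$.
\end{lemma}

\begin{proof}
By (S1), a ball of radius $C\delta_j$ about $f(z)$ contains the cylinder of
$w_j$. A ball of radius $\delta_j/C$ is covered by the boundedly many
$j$-cylinders that meet this one. By Lemma~\ref{lem:koebe}(3), the lower local
dimension of $\mu$ at $f(z)$ is therefore $\liminf X_j/L_j$ for almost every
$z$. Its essential supremum is $\dim\mu$ \cite[Chapter~10]{Fa}. The same
argument applies, at every point, to the measure that gives equal mass to all
$j$-cylinders. This yields $\dim_H\SC$.

By \eqref{eq:theta} the increments $X_i-X_{i-1}$ are bounded. Their conditional
expectation given $w_{i-1}$ is $H(\nu_{w_{i-1}},G_i)$. So \eqref{eq:mart} is
the strong law for martingales.

The last claim is trivial for flat $G$. Otherwise apply (S4) with points
$z'\in Q_{w_j}$ at distance $\asymp\sqrt{p_{w_j}}$ from $z$. By (S1) and (S2),
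$\abs{f(z)-f(z')}$ is comparable to $\delta_j$. Hence
$X_j/j\to2\log N/\alpha$.
\end{proof}

\section{The Dimension Gap}\label{sec:gap}

Let $w$ be a word of length $j-1$. Let $D_k(w)$ be the relative entropy of
$\nu_w$ with respect to the uniform distribution on the $k$-tiles of the
shifted sequence $G_j,G_{j+1},\dots$. Thus
\[
 D_k(w)=\sum_u\nu_w(Q_u)\log\big(M_j\cdots M_{j+k-1}\,\nu_w(Q_u)\big)\ge0,
\]
where $u$ runs over the words of length $k$ in that sequence. We have
$D_1(w)=\log M_j-H(\nu_w,G_j)$ and
\begin{equation}\label{eq:chain}
 D_{k+1}(w)=D_1(w)+\sum_q\nu_w(Q_q)D_k(wq).
\end{equation}
Relative entropy dominates the squared Hellinger distance. So for every set $E$
of squares of $G_j$,
\begin{equation}\label{eq:hell}
 D_1(w)\ge\Big(\nu_w\big(\textstyle\bigcup_{q\in E}Q_q\big)^{1/2}
 -(\#E/M_j)^{1/2}\Big)^2 .
\end{equation}

\begin{lemma}\label{lem:gap}
There is an absolute integer $k$ such that $D_{k+1}(w)\gtrsim N_j^{-2}$
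whenever $G_j$ is not flat.
\end{lemma}

\begin{proof}
Write $G,N,M$ for $G_j,N_j,M_j$.

(1) \emph{There are vertices of degree $3$ and of degree at least $5$.}
Identify opposite sides of $G$ to get a torus. By Euler's formula the degrees
of its vertices satisfy $\sum(4-d)=0$. Suppose they all equal $4$. Then $G$ is
intrinsically a Euclidean square of side $N$. Every point lies on a path of
length $N$ joining opposite sides of $K_N$, and such a path is a horizontal
segment. So $G$ would be flat.

The corners of $G$ give a vertex of degree $4$ in the torus. Hence the two
vertices just found are not corners, and they have the same degrees in
$G^{(j)}$. We obtain squares $q',q''$ of $G$ and corners $v',v''$ of $Q$ with
$d(wq',v')=3$ and $d(wq'',v'')\ge5$.

\smallskip
(2) \emph{We have $D_{k+1}(w)\gtrsim1/M$.}
Let $r>0$ be small. Choose $k$ so that all $k$-tiles, for all sequences, have
diameter at most $r$. For a corner $v$ of $Q$, let $A_v$ be the union of the
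$k$-tiles of $G_{j+1},G_{j+2},\dots$ that meet $B(v,r)$. By
Lemma~\ref{lem:koebe}(1),
\[
 \nu_{wq'}(A_{v'})\lesssim r^{8/3},\qquad \nu_{wq''}(A_{v''})\gtrsim r^{8/5}.
\]
Fix an absolute $r$ for which these two numbers differ by at least an absolute
constant. This fixes $k$.

By symmetry, the uniform distribution gives the same mass to $A_{v'}$ and
$A_{v''}$. Pinsker's inequality therefore gives $D_k(wq)\gtrsim1$ for $q=q'$ or
for $q=q''$. With $m=\nu_w(Q_q)$, \eqref{eq:chain} and \eqref{eq:hell} yield
\[
 D_{k+1}(w)\gtrsim(m^{1/2}-M^{-1/2})^2+m\gtrsim1/M .
\]

(3) \emph{If $M\ge C_1N^2$, with $C_1$ a large absolute constant, then
$D_1(w)\gtrsim1/N$.}
Let $E$ consist of the at most $N$ squares of $G$ that contain an edge of the
bottom side. The tiles $Q_{wq}$, $q\in E$, cover a side of $Q_w$. By
Lemma~\ref{lem:koebe}(2), $\sum_{q\in E}\nu_w(Q_q)^{1/2}\gtrsim1$. By
Cauchy--Schwarz, $\sum_{q\in E}\nu_w(Q_q)\gtrsim1/N$. Since
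$\#E/M\le1/(C_1N)$, the claim follows from \eqref{eq:hell}.

Use (2) if $M<C_1N^2$, and (3) otherwise.
\end{proof}

Put $d_i=D_1(w_{i-1})\ge0$. By \eqref{eq:chain}, the conditional expectation of
$d_i+\dots+d_{i+k}$ given $w_{i-1}$ is $D_{k+1}(w_{i-1})$. Apply the strong law
for martingales in each residue class of $i$ modulo $k+1$. It gives
$(k+1)\sum_{i\le j}d_i=\sum_{i\le j}D_{k+1}(w_{i-1})+o(j)$ almost everywhere.
Together with \eqref{eq:mart} and Lemma~\ref{lem:gap} this shows that, with an
absolute $c>0$,
\begin{equation}\label{eq:gap}
 X_j\le\sum_{i\le j}\log M_i
 -c\sum_{\substack{i\le j\\ G_i\text{ not flat}}}N_i^{-2}+o(j)
 \quad\text{almost everywhere.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The first two inequalities follow from Lemma~\ref{lem:dim}, the bound
$X_j\ge j\log(1/\theta)$, and \eqref{eq:gap}.

Now let $G$ be confined. By Euler's formula it has $M-2N+1$ interior vertices.
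They are grid points of the open double pyramid, and the number of these is
$\sum_{t\in\Z}(N-1-2\abs t)_+^2=(N-1)((N-1)^2+2)/3$. Hence
\begin{equation}\label{eq:count}
 M\le(N^3-3N^2+11N-6)/3\le N^3/2 .
\end{equation}
This gives the last inequality.
\end{proof}

\section{Prisms and Test Functions}\label{sec:test}

From now on we construct $N$-generators with $N$ even, so the grid is $\Z^3$.
Take pairwise disjoint closed disks $W$ in the interior of $K_N$, each a union
of grid squares, and give each an integer height $T\ge1$. Replace $W$ by the
\emph{prism} consisting of the \emph{side} $\partial W\times[0,T]$ and the
\emph{roof} $W\times\{T\}$. What remains of $K_N$ is the \emph{floor}. If the
choices are symmetric, the result is a generator, which we call a \emph{prism
generator}. Each of its vertices lies in at most five squares.

Write $\EC(u,A)=\int_A\abs{\nabla u}^2$ and $\EC(u)=\EC(u,G)$. A \emph{test
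function} on $G$ is a continuous Sobolev function of finite energy that equals
$0$ on the left side of $\partial G$ and $1$ on the right side. One example is
$\xi_G=\operatorname{Re}\varphi_G$.

\begin{lemma}\label{lem:test}
For Borel sets $A\subset G$ and test functions $u$,
\[
 \lambda(\varphi_GA)=\EC(\xi_G,A)\quad\text{and}\quad
 \EC(u-\xi_G)=\EC(u)-1 .
\]
\end{lemma}

\begin{proof}
The Jacobian of $\varphi_G$ is $\abs{\nabla\xi_G}^2$. By conformal invariance,
$\int_G\nabla u\cdot\nabla\xi_G=\int_Q\partial_x(u\circ\varphi_G^{-1})=1$. Now
expand the square.
\end{proof}

So a test function of energy close to $1$ shows where the conformal area of $G$
sits. To extend functions over prisms we average, in the manner of Beurling and
Ahlfors \cite{BA}. Let $s$ denote arclength on $\partial W$.

\begin{lemma}\label{lem:prism}
Consider a prism whose perimeter $L$ satisfies $T\lesssim L$. Let $u_0$ be a
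function on $\partial W$ whose Lipschitz constant and total variation are at
most $V$, and let $c_0$ be one of its values. Put $u=c_0$ on the roof and
\[
 u(s,t)=c_0+\Big(1-\frac tT\Big)\frac1{2t}\int_{s-t}^{s+t}(u_0-c_0)
\]
on the side. Then $u$ extends $u_0$, and for every part $A$ of the side
\[
 \EC(u,A)\lesssim V^2\big(\log(2T)+\operatorname{area}(A)/T^2\big).
\]
In particular, the energy is $\lesssim V^2\log(2T)$ if $T\asymp L$.
\end{lemma}

\begin{proof}
Let $m(s,t)$ be the mean of $\abs{u_0'}$ over $[s-t,s+t]$. Then
$\abs{\nabla u}\lesssim m+V/T$. We have $m\lesssim V/(1+t)$ and
$\int m\,ds\le V$. Thus $\int m^2\,ds\lesssim V^2/(1+t)$. Integrate in $t$.
\end{proof}

\section{Three Families of Generators}\label{sec:examples}

\subsection{Walls}
A tall thin wall lets a function jump at a cost that is only logarithmic in its
length. With many walls running outward from a central block, the conformal
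coordinate of the block extends with little energy. By Lemma~\ref{lem:test} the
block then carries most of the area.

We say that a prism generator with base $K_{2R}$ has \emph{collar} $\rho$,
where $1\le\rho\le R$, if all its prisms stand on $[-R+\rho,R-\rho]^2$.

\begin{lemma}\label{lem:walls}
Let $R\ge20$ be a multiple of $10$. Let $B$ be a prism generator with base
$K_{2R}$, collar $\rho$, heights at most $R$, and $M(B)\lesssim R^3$.
\begin{enumerate}
\item Let $\rho'\ge4$ be an integer and $R'=\rho'R$. There is a prism generator
$B'\supset B$ with base $K_{2R'}$, collar $\rho'$, heights at most $R'$, and
$\lesssim R'^3$ new squares, such that $\xi_B$ extends to a test function $u$
on $B'$ with
\[
 \EC(u,B'\setminus B)\lesssim(\log R')/\rho .
\]
\item Let $N\ge100R$ be even. There is a confined prism $N$-generator
$G\supset B$ with $M(G)\lesssim RN^2$, such that $\xi_B$ extends to a test
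function $u$ on $G$ with
\[
 \EC(u,G\setminus B)\lesssim(\log N)^2/\rho .
\]
The same holds with $M(G)\asymp N^3$ instead.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi(x)=\xi_B(x,R,0)$. This function increases from $0$ to $1$ on
$[-R,R]$; extend it by constants. By reflection, $\varphi_B$ is univalent on
the flat disk of radius $\rho$ about each point of $\partial B$, with image of
area at most $4$. Hence $\Psi'\lesssim1/\rho$.

Let $x_i=10i$ for $\abs i\le R/10-1$. Divide $[-R,R]$ into intervals
$I_i\ni x_i$ at the midpoints between the $x_i$. Let $\Delta_i$ be the
increment of $\Psi$ on $I_i$. Then
\begin{equation}\label{eq:Delta}
 \sum_i\Delta_i=1,\qquad \sum_i\Delta_i^2+\int\Psi'^2\lesssim1/\rho .
\end{equation}

In both cases we shall choose center lines $x=\gamma_i(y)$ and a width $b(y)$,
for $y\ge R$. We will have $\abs{\gamma_i'}\le1/2$, $\gamma_i(R)=x_i$,
$\abs{b'}\le1$, and $b=1$ on $[R,R+2]$. The bands
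\[
 Z_i=\{\abs{x-\gamma_i(y)}\le b(y),\ y\ge R\}
\]
will be disjoint and lie in $\{\abs x<y\}$. Let $\sigma_i$ be $0$ to the left
of $Z_i$, $1$ to the right of it, and linear in $x$ across it. Then
$\abs{\nabla\sigma_i}\lesssim1/b(y)$ on $Z_i$.

We first define $u$ on the plane outside $K_{2R}$. Put
$u=\sum_i\Delta_i\sigma_i$ for $y\ge R+1$. For $R\le y\le R+1$ interpolate
linearly in $y$ between this and $\Psi(x)$. The two functions differ by at most
$\Delta_i$ on $I_i$ and agree for $\abs x\ge R$. So this strip has energy
$\lesssim1/\rho$ by \eqref{eq:Delta}. Define $u$ for $y\le-R$ by reflection.
For $\abs y\le R$ put $u=0$ on the left and $u=1$ on the right.

Prisms will stand along the bands, and along their images under rotations by
multiples of $\pi/2$. In the left and right sectors $u$ is locally constant and
extends over the prisms at no cost. By symmetry it remains to treat the top
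sector.

\smallskip
(1) Let $y_1=R'-\rho'-2$ and
\[
 \gamma_i(y)=x_i\,\frac{y+R}{2R},\qquad b(y)=1+(y-y_1)_+ .
\]
Consecutive center lines have horizontal distance $5(y+R)/R$. This is at least
$10$, and it exceeds $2b(y)$ for $y\le R'$. Also
$\abs{\gamma_i(y)}\le y-5(y+R)/R$. So the bands have the stated properties.

Let $W_i$ be the union of the closed grid squares that meet the parallelogram
$Z_i\cap\{R+3\le y\le y_1\}$. It meets each row of the grid in an interval,
and consecutive intervals share an edge. So $W_i$ is a disk, and it contains
the parallelogram in its interior. It stays within horizontal distance $5/2$ of
$\gamma_i$. Hence it meets no other band or disk, and its perimeter is
$\asymp R'$. Give it height $R'$. The resulting $B'$ has collar $\rho'$ and
$\lesssim RR'^2$ new squares.

The curve $\partial W_i$ meets $Z_i$ only in two sets of bounded diameter. So
Lemma~\ref{lem:prism} applies with $V\lesssim\Delta_i$, and the prism has
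energy $\lesssim\Delta_i^2\log R'$. The part of $Z_i$ on the floor contributes
\[
 \lesssim\Delta_i^2\Big(1+\int_{y_1}^{R'}\frac{dy}{b(y)}\Big)
 \lesssim\Delta_i^2\log R'.
\]
Now sum over $i$ and use \eqref{eq:Delta}.

\smallskip
(2) Let $\gamma_i=x_i$ and $b=1$. Define $k_0$ by $N/8<2^{k_0}\le N/4$. For
$1\le k\le k_0$ erect a prism of height $2^{k-1}$ on
\[
 [x_i-2,x_i+2]\times[N/2-2^{k+1}+1,\;N/2-2^k],
\]
except that for $k=k_0$ the rectangle starts at $y=R+2$. The generator is
confined and has $\lesssim RN^2$ squares. By Lemma~\ref{lem:prism} the $k$-th
prism on $Z_i$ has energy $\lesssim k\Delta_i^2$. The part of $Z_i$ on the
floor has area $\lesssim k_0$. The total is $\lesssim(\log N)^2/\rho$.

Finally, $u$ is constant on $[N/10,N/5]^2$. Erect prisms of height
$\lfloor N/10\rfloor$ on the unit squares in this region whose lower left
corner has even coordinates, and on their symmetric images. This costs no
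energy, keeps $G$ confined, and makes $M(G)\asymp N^3$.
\end{proof}

\begin{prop}\label{prop:low}
For every large even $N$ there are two non-flat confined prism $N$-generators
$G$, one with $M=N^{2+o(1)}$ and one with $M\asymp N^3$, such that
\[
 H(\nu,G)\lesssim1\qquad\text{for all }\nu\in\NC .
\]
\end{prop}

\begin{proof}
Let $\rho_j=4^{j+1}$, $R_0=20$ and $R_{j+1}=\rho_{j+1}R_j$, so that
$\log R_j\asymp(j+1)^2$. Starting from $B_0=K_{40}$, Lemma~\ref{lem:walls}(1)
gives $B_0\subset B_1\subset\dots$, where $B_j$ has collar $\rho_j$ and
$\lesssim R_j^3$ squares. Stop at the first $J$ with $\rho_J\ge(\log N)^7$.
Then $J\lesssim\log\log N$ and $R_J=N^{o(1)}$. Apply either version of
Lemma~\ref{lem:walls}(2) to $B_J$, and call the result $G=B_{J+1}$.

The energy $\epsilon_j$ of the extension of $\xi_{B_j}$ on
$B_{j+1}\setminus B_j$ satisfies
\[
 \epsilon_j\lesssim(j+1)^24^{-j}\quad(j<J),\qquad
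 \epsilon_J\lesssim(\log N)^{-5}.
\]
Let $Y_j$ be the vector field on $G$ that equals $\nabla\xi_{B_j}$ on $B_j$ and
vanishes elsewhere. By Lemma~\ref{lem:test} and the triangle inequality,
$\|Y_{j+1}-Y_j\|_2\le2\epsilon_j^{1/2}$. Hence the areas
$m_k=\lambda(\varphi_G(G\setminus B_k))\le\|Y_{J+1}-Y_k\|_2^2$ satisfy
\[
 m_k\lesssim(k+1)^24^{-k}+(\log N)^{-5},\qquad m_J\lesssim(\log N)^{-5}.
\]
Put $\pi_q=2^{-k-1}/M(B_k)$, where $B_k$ is the first of these surfaces that
contains the square $q$. Then $\sum\pi_q\le1$. Gibbs' inequality and
\eqref{eq:abscont} give
\[
 H(\nu,G)\le\sum_q\nu(Q_q)\log\frac1{\pi_q}
 \lesssim1+\sum_{k=1}^{J}k^2m_{k-1}^{2/5}+m_J^{2/5}\log N\lesssim1.\qedhere
\]
\end{proof}

\subsection{Combs}
We now want the conformal area to spread evenly over about $N^3$ squares. We
use prisms over combs. Their height is chosen so that linear functions in both
directions extend with almost no additional energy.

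Let $P\ge4$ be even and $\ell=4m+2\ge P$. In the rectangle
$[-\ell,\ell]\times[-P,P]$ consider the comb
\[
 W=\big([-\ell+1,\ell-1]\times[-1,1]\big)\cup
 \bigcup_{\abs k\le m}[4k-1,4k+1]\times[-P+1,P-1],
\]
and give it height $T=P^2/2$. Its perimeter is $2\ell P$. So the side has area
$\ell P^3$, and a function with gradient $2/P$ has energy $4\ell P$ on it. This
is exactly the area of the rectangle.

\begin{lemma}\label{lem:comb}
Each of the functions $x$ and $y$ extends from the boundary of the rectangle to
a Lipschitz function $u$ on this surface with the following property. There is
a set of \emph{good} squares in the side on which $\abs{\nabla u}\le2/P$, and
all other squares together have energy $\lesssim\ell\sqrt P+P^2\log P$.
\end{lemma}

\begin{proof}
We begin with $y$. Where $\abs x\le\ell-1$, the floor has an upper and a lower
component; put $u=P$ and $u=-P$ on them. On the two end faces of $W$ put
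$u=Py/(P-1)$. On the strips $\ell-1\le\abs x\le\ell$ interpolate linearly in
$x$. The floor then has energy $\lesssim P$.

Extend by Lemma~\ref{lem:prism} with $c_0=0$ and $V=4P$. At arclength more than
$T$ from the end faces we get $u=\pm P(1-t/T)$, whose gradient is $2/P$. The
remaining squares of the side have area $\lesssim T^2$, hence energy
$\lesssim P^2\log P$.

Next we extend $x$. Let $\beta_0(x)$ equal $4k+2$ on each interval
$[4k+1,4k+3]$, and let $\beta_1(x)$ equal $4k$ on each interval $[4k-1,4k+1]$.
Let both be linear in between. On the floor put $u=\beta_0(x)$ for
$\abs y\le P-1$, and interpolate linearly in $y$ to the value $x$ at
$\abs y=P$. On the roof put $u=\beta_1(x)$. Then $u$ is constant on each gap
and on each tooth. So floor and roof have energy $\lesssim\ell$.

Define $\gamma$ on $\partial W$ to be $4k$ at the midpoints $(4k,\pm(P-1))$ of
the tips of the teeth, and linear in arclength between consecutive midpoints.
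These are at arclength $2P$ from each other. So $\abs{\gamma'}\le2/P$ and
$\abs{\gamma-x}\le4$. With $D=\lceil\sqrt P\,\rceil$ and $\eta(t)=(1-t/D)_+$,
put
\[
 u=\gamma+\eta(t)(\beta_0-\gamma)+\eta(T-t)(\beta_1-\gamma)
\]
on the side. The squares with $D\le t\le T-D$ are good. On the others
$\abs{\partial_tu}\lesssim1/D$. Moreover $\abs{\partial_su}\lesssim1/P$ there,
except above the edges parallel to the $x$-axis. These edges have total length
$\lesssim\ell$, and above them $\abs{\partial_su}\lesssim1$. The remaining
energy is thus $\lesssim\ell P/D+\ell D\lesssim\ell\sqrt P$.
\end{proof}

\begin{prop}\label{prop:high}
For every large even $N$ there is a confined prism $N$-generator $G$ with
\[
 H(\nu,G)\ge3\log N-O(1)\qquad\text{for all }\nu\in\NC .
\]
\end{prop}

\begin{proof}
Put $y_0=\lceil N^{3/4}\rceil$. As long as $s_i=N/2-y_i\ge N^{3/4}$, let $P_i$
be the largest even integer not exceeding $\sqrt{s_i}$, and put
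$y_{i+1}=y_i+2P_i$. Let $\ell_i\le y_i$ be the largest integer congruent to $2$
modulo $4$. Place a comb in each rectangle
$[-\ell_i,\ell_i]\times[y_i,y_{i+1}]$, and in its rotations by multiples of
$\pi/2$. The rectangles have disjoint interiors and cover $K_N$ up to area
$O(N^{7/4})$. The heights satisfy $P_i^2/2\le s_i/2<N/2-y_{i+1}$. So the
generator $G$ is confined.

Let $u=1/2+x/N$ outside the rectangles, and extend it by Lemma~\ref{lem:comb}.
Put $\epsilon=N^{-1/6}$. Since $N^{3/8}\lesssim P_i\le N^{1/2}$ and
$\ell_i\gtrsim N^{3/4}$, we have
$\ell_i\sqrt{P_i}+P_i^2\log P_i\lesssim\epsilon\,\ell_iP_i$. Write
$e_q=\EC(u,q)$. We obtain three facts.
\begin{itemize}
\item The squares of $G$ that are not good have total energy
$\lesssim\epsilon$.
\item The good squares above a rectangle have total energy at most $N^{-2}$
times its area.
\item A good square above the $i$-th rectangle has $e_q\lesssim1/(s_iN^2)$.
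\end{itemize}
By the first two facts and Lemma~\ref{lem:test},
$\EC(u-\xi_G)\lesssim\epsilon$.

For $\tau\ge1$ let $A_\tau$ be the union of the tiles $Q_q$ with
$p_q>\tau N^{-3}$. We claim that
\begin{equation}\label{eq:tail}
 \lambda(A_\tau)\lesssim\epsilon+1/\tau .
\end{equation}
If $e_q<p_q/4$, then $p_q\le4\EC(u-\xi_G,q)$. Such tiles have total area
$\lesssim\epsilon$. For the other tiles in $A_\tau$ we have $p_q\le4e_q$ and
$e_q>\tau N^{-3}/4$. Those that are not good contribute $\lesssim\epsilon$. The
good ones lie above rectangles with $s_i\lesssim N/\tau$. These rectangles have
total area $\lesssim N^2/\tau$, so the contribution is $\lesssim1/\tau$. This
proves \eqref{eq:tail}.

By \eqref{eq:abscont} and \eqref{eq:tail},
\[
 \sum_q\nu(Q_q)\log^+(N^3p_q)=\int_1^{N^3}\nu(A_\tau)\,\frac{d\tau}\tau
 \lesssim1+\epsilon^{2/5}\log N\lesssim1 .
\]
Now apply \eqref{eq:compare}.
\end{proof}

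\subsection{A single block}

\begin{prop}\label{prop:block}
Let $N$ be large and even. Let $G$ be the $N$-generator with one prism, of
height $1$, on $[-1,1]^2$. Then $\log M-h(G)\lesssim N^{-2}$.
\end{prop}

\begin{proof}
Let $\psi\colon G\to K_N$ be $\varphi_G$ followed by the obvious similarity,
extended to the periodic surface. Use $\zeta=x+iy$ as coordinate on the floor.
The function $\Phi=\psi'-1$ is holomorphic outside the closed disks of radius
$2$ about the points of $\Lambda=N\Z+iN\Z$. It is $\Lambda$-periodic and
satisfies $\Phi(i\zeta)=\Phi(\zeta)$.

The test function $1/2+x/N$ has energy $1+O(N^{-2})$. By Lemma~\ref{lem:test},
$\int\abs\Phi^2\lesssim1$ over the floor of $G$. Hence $\abs\Phi\lesssim1$ on
$\{\abs\zeta=3\}$. The principal part $\Pi$ of the Laurent series of $\Phi$ on
this circle contains only powers of $\zeta^{-4}$. So
$\abs{\Pi(\zeta)}\lesssim\abs\zeta^{-4}$ for $\abs\zeta\ge4$.

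The function $\Phi-\sum_{\omega\in\Lambda}\Pi(\,\cdot-\omega)$ extends to an
entire periodic function, so it is constant. The constant is $O(N^{-4})$,
because $\Phi$ has integral zero along a side of $K_N$. Thus
\begin{equation}\label{eq:decay}
 \abs{\psi'(\zeta)-1}\lesssim\abs\zeta^{-4},\qquad
 \abs{\psi(\zeta)-\zeta}\lesssim1
 \qquad(\zeta\in K_N,\ \abs\zeta\ge4),
\end{equation}
where the second bound follows from the first by integration.

Put $J=N^2\abs{g_q'\circ g_q^{-1}}^2$ on $Q_q$. On the image of the floor this
is $\abs{\psi'}^2$. We claim that
\begin{equation}\label{eq:logJ}
 \int\log^+J\,d\nu\lesssim N^{-2}\qquad\text{for }\nu\in\NC .
\end{equation}
On the image of $\{\abs\zeta\ge N/4\}$ the integrand is $\lesssim N^{-4}$. The
rest of $Q$ stays at a definite distance from the corners, so there
$d\nu\lesssim d\lambda$. By \eqref{eq:decay}, the floor squares in
$\{\abs\zeta\ge4\}$ contribute $\lesssim N^{-2}$ to this part. Boundedly many
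squares are left. Their tiles have area $\asymp N^{-2}$ by
Lemma~\ref{lem:koebe}(3). Each contributes $\lesssim N^{-2}$ by
Lemma~\ref{lem:koebe}(1). This proves \eqref{eq:logJ}.

Jensen's inequality gives
$p_w\log p_w\le\int_Q\abs{g_w'}^2\log\abs{g_w'}^2\,d\lambda$. Sum over all words
of length $j$ and use the chain rule and \eqref{eq:logJ}:
\[
 -\int X_j\,d\lambda
 \le\sum_{i=0}^{j-1}\sum_{\abs w=i}p_w\int\log\frac J{N^2}\,d\nu_w
 \le j\big(-2\log N+O(N^{-2})\big).
\]
By Lemma~\ref{lem:dim}, $h(G)\ge2\log N-O(N^{-2})$. Finally, $M=N^2+8$.
\end{proof}

\section{Proof of the Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Use the generators of Propositions~\ref{prop:low}, \ref{prop:block}
and~\ref{prop:high}, respectively, and apply Lemma~\ref{lem:dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
A topological sphere in $\R^3$ has Hausdorff dimension between $2$ and $3$. So
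in all cases $0\le a\le b$ and $2\le b\le3$.

\smallskip
(1) For large even $N$ we have four confined $N$-generators: the two from
Proposition~\ref{prop:low}, the flat one, and the one from
Proposition~\ref{prop:high}. As $N\to\infty$, the points
\[
 \Big(\frac{H(\nu,G)}{\log N},\frac{\log M(G)}{\log N}\Big)
\]
tend to $(0,2)$, $(0,3)$, $(2,2)$ and $(3,3)$, uniformly in $\nu\in\NC$. For
the flat generator this follows from \eqref{eq:compare}. For the last one we
also use $H(\nu,G)\le\log M$ and \eqref{eq:count}.

These four points are the vertices of the trapezoid in (1). Write a given
point of the trapezoid as a convex combination of them. Take a periodic
sequence in which the four generators occur with positive frequencies close to
the weights. Its snowsphere is self similar. By Lemma~\ref{lem:dim} its pair is
as close to the given point as we wish.

\smallskip
(2) Every embedded snowsphere has $a>0$ by \eqref{eq:theta}, and $b<3$ by
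\eqref{eq:count}. If $b>2$, the formula for $\dim_H\SC$ shows that the
non-flat $G_i$ have positive lower density in the sequence. Then $a<b$ by
\eqref{eq:gap}. So no other pairs occur. The cube gives $(2,2)$.

For the converse we use finitely many generators, each flat or equal to the
generator of one period of a sequence from (1). We arrange them in \emph{runs}.
The $n$-th run consists of $n$ repetitions of one generator. We claim that then
\begin{equation}\label{eq:runs}
 X_j=\sum_{i\le j}h(G_i)+o(j)\quad\text{almost everywhere.}
\end{equation}
Indeed, suppose the $n$-th run uses $G$, and let $w$ be the word formed before
it. Given $w$, the expected increment of $X$ over the run is the entropy of
$\nu_w$ for the $n$-tiles of the constant sequence $G$. By \eqref{eq:compare},
\eqref{eq:abscont} and the last part of Lemma~\ref{lem:dim}, this is
$n(h(G)+o(1))$, uniformly in $w$. The increment itself is $O(n)$, and the first
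$n$ runs have total length $\asymp n^2$. As $\sum n^2/n^4<\infty$, the strong
law for martingales gives \eqref{eq:runs}.

Therefore $\dim\mu=\liminf a_j$ and $\dim_H\SC=\liminf b_j$, where
\[
 (a_j,b_j)=\frac1{L_j}\sum_{i\le j}\big(h(G_i),\log M_i\big).
\]
A single run changes this point by $o(1)$. Moreover, the lower local dimension
of $\mu$ equals $\dim\mu$ almost everywhere.

Let $0<a<b$ and $2<b<3$. By (1), this interior point of the trapezoid is a
convex combination of finitely many pairs of self similar snowspheres. For each
run choose the generator whose share of $L_j$ is furthest below its weight.
Then $(a_j,b_j)\to(a,b)$.

Let $0<a<2$ and $b=2$. By (1) there is a generator $G$ with
$h(G)/\log N<a$. Use runs of $G$ until $a_j<a$. Then use flat runs until
$a_j>a$ and $b_j<2+1/r$, where $r$ counts the repetitions of this procedure.
This gives $\liminf a_j=a$ and $\liminf b_j=2$.

\smallskip
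(3) Since $F^{-1}$ is locally H\"older continuous, $a>0$. By Gehring's theorem
\cite{Ge}, $F$ maps sets of dimension less than $3$ to sets of dimension less
than $3$. Hence $b<3$. The snowspheres constructed in (2) satisfy the
hypothesis of (S3). So only the pairs $(a,a)$ with $2<a<3$ remain.

Take a map $F$ from (2) and (S3) with $\dim F_*\lambda=a$. The lower local
dimension is $a$ almost everywhere. So subsets of $S^2$ of positive area have
images of dimension at least $a$. Choose a compact set $E\subsetneq S^2$ of
positive area with $\dim_HF(E)=a$.

By a theorem of Kiikka \cite{Ki}, a quasiconformal homeomorphism between
domains in $\R^3$ can be approximated by quasiconformal diffeomorphisms, to
within any positive continuous error function. Apply this on the domain
$\R^3\setminus E$ to get $\widetilde F$ with
\[
 \abs{F^{-1}\widetilde F(p)-p}\le\tfrac12\dist(p,E),
\]
and put $\widetilde F=F$ on $E$. Then $F^{-1}\widetilde F$ is continuous,
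injective and proper, hence a homeomorphism of $\R^3$. Its linear dilatation is
bounded off $E$, and at most $3$ at the points of $E$. Thus $\widetilde F$ is
quasiconformal. It is smooth off $E$, so $\dim_H\widetilde F(S^2)=a$. It equals
$F$ on $E$, so $\dim\widetilde F_*\lambda=a$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Choose $b$ with $\max(a,2)<b<3$. Take the snowsphere constructed above for
$(a,b)$, and a map $F$ as in (S3). Some Borel set of full area in $S^2$ has an
image of dimension $a$. No set of positive area has an image of smaller
dimension, because the lower local dimension is $a$ almost everywhere. Now
compose on both sides with M\"obius transformations, so that $S^2$ becomes the
plane and $\infty$ is fixed.
\end{proof}

\section{Open Problems}

Our constants are not optimized, and we verified sharpness only for even $N$.
The following questions also remain.

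\begin{problem}
The generators with small $\dim\mu$ are very large. What is the least $N$ for
which $\dim\mu<2$ occurs? The experiments in \cite{Me09} suggest
$\dim\mu\approx2.03$ for the $5$-generator with one cube. Can one prove that
$\dim\mu>2$ there?
\end{problem}

\begin{problem}
Is $\dim F_*\lambda\ge2$ when the dilatation of $F\colon\R^3\to\R^3$ is close
to $1$? Compare Question~1 of \cite{NR}.
\end{problem}

\begin{problem}
In our examples with $\dim\mu=\dim_H\SC>2$, a part of $\mu$ lives on a smooth
surface. Can every common value in $(2,3)$ be attained with a local dimension
that is constant almost everywhere?
\end{problem}

\begin{thebibliography}{Me10}

\bibitem[BA]{BA} A. Beurling and L. Ahlfors, \emph{The boundary correspondence
under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

\bibitem[Bi]{Bi} C. J. Bishop, \emph{A quasisymmetric surface with no
rectifiable curves}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2035--2040.

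\bibitem[Bo]{Bo} J. Bourgain, \emph{On the Hausdorff dimension of harmonic
measure in higher dimension}, Invent. Math. \textbf{87} (1987), 477--483.

\bibitem[DT]{DT} G. David and T. Toro, \emph{Reifenberg flat metric spaces,
snowballs, and embeddings}, Math. Ann. \textbf{315} (1999), 641--710.

\bibitem[Fa]{Fa} K. Falconer, \emph{Techniques in fractal geometry}, Wiley,
1997.

\bibitem[Ge]{Ge} F. W. Gehring, \emph{The $L^p$-integrability of the partial
derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973),
265--277.

\bibitem[HK]{HK} J. Heinonen and P. Koskela, \emph{The boundary distortion of a
quasiconformal mapping}, Pacific J. Math. \textbf{165} (1994), 93--114.

\bibitem[Ki]{Ki} M. Kiikka, \emph{Diffeomorphic approximation of quasiconformal
and quasisymmetric homeomorphisms}, Ann. Acad. Sci. Fenn. Ser. A I Math.
\textbf{8} (1983), 251--256.

\bibitem[Me02]{Me02} D. Meyer, \emph{Quasisymmetric embedding of self similar
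surfaces and origami with rational maps}, Ann. Acad. Sci. Fenn. Math.
\textbf{27} (2002), 461--484.

\bibitem[Me09]{Me09} D. Meyer, \emph{Dimension of elliptic harmonic measure of
snowspheres}, Illinois J. Math. \textbf{53} (2009), 691--721.

\bibitem[Me10]{Me10} D. Meyer, \emph{Snowballs are quasiballs}, Trans. Amer.
Math. Soc. \textbf{362} (2010), 1247--1300.

\bibitem[NR]{NR} D. Ntalampekos and M. Romney, \emph{On the inverse absolute
continuity of quasiconformal mappings on hypersurfaces}, arXiv:1810.05916.

\bibitem[QW]{QW} H. Qiu and Q. Wang, \emph{Conformal dimension of measures and
quasisymmetric dimension reduction}, arXiv:2608.12873.

\bibitem[Ro]{Ro} M. Romney, \emph{Singular quasisymmetric mappings in
dimensions two and greater}, arXiv:1803.02322.

\bibitem[Zd]{Zd} A. Zdunik, \emph{Parabolic orbifolds and the dimension of the
maximal measure for rational maps}, Invent. Math. \textbf{99} (1990), 627--649.

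\end{thebibliography}

\end{document}
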